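\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\w}{\wedge}
\newcommand{\G}{\mathrm{G}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A triangle inequality for the heterotic $\G_2$-system]{A triangle inequality for the heterotic G$_\mathbf{2}$-system on 2-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

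\begin{abstract}
We give short proofs of the two theorems of Moroianu, Raffero and Vezzoni on invariant solutions of the heterotic $\G_2$-system with torus gauge group on 2-step nilmanifolds. Most of the obstructions follow from the triangle inequality for 4-forms, applied to the Bianchi identity. The remaining one follows from a rank count. The argument also excludes two signatures that were left open, and gives existence for every lattice.
\end{abstract}
\subjclass[2020]{53C10, 53C30}
\keywords{Heterotic $\G_2$-system, $\G_2$-instanton, nilmanifold}
\maketitle

\section{Introduction}

This note concerns the heterotic $\G_2$-system with abelian gauge group and flat connection on the tangent bundle.

Let $\f$ be a $\G_2$-structure on a 7-manifold $M$, and put
\[
\psi\coloneqq *\f,\qquad \lambda\coloneqq\tfrac1{12}{*}(\f\w d\f),\qquad \tau_1\coloneqq\tfrac1{12}{*}(\f\w *d\f),\qquad H_\f\coloneqq 2\lambda\f-*d\f+*(4\tau_1\w\f).
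\]
Let $\theta$ be a connection on a principal $\mathbb T^k$-bundle $P\to M$, and let $\langle\cdot,\cdot\rangle_{\mathfrak t}$ be a non-degenerate symmetric form of signature $(k_+,k_-)$ on the Lie algebra $\mathfrak t$ of $\mathbb T^k$. The system reads
\begin{equation}\label{system}
d\psi=4\tau_1\w\psi,\qquad F_\theta\w\psi=0,\qquad dH_\f=\langle F_\theta\w F_\theta\rangle_{\mathfrak t}.
\end{equation}
The first equation says that $\f$ is parallel for a connection with skew-symmetric torsion \cite{FI}. The other two are the instanton equation and the Bianchi identity. See \cite{dSGFLSE} for the general theory. Compact solutions of the heterotic $\G_2$-system were found on Heisenberg nilmanifolds in \cite{FIUV}. More recent ones live on torus fibrations over K3 orbifolds \cite{FGM} and, with non-abelian gauge group, on nilmanifolds and 3-Sasakian manifolds \cite{dBFM}.

\smallskip
From now on $M=\Gamma\backslash N$ is a 7-dimensional 2-step nilmanifold, $\n$ is the Lie algebra of $N$, and $\n'\coloneqq[\n,\n]$, which has dimension 1, 2 or 3. By a \emph{solution} we mean an invariant one, so that $\f$ and $F_\theta$ come from forms on $\n$. We call $\f$ \emph{admissible} if $\dim(\n')\le2$, or if $\dim(\n')=3$ and $\f$ calibrates $\n'$. Moroianu, Raffero and Vezzoni studied this setting in \cite{MRV}. Our aim is to simplify the proofs of their two main theorems. The starting point is the following statement, which they obtained for $\dim(\n')=1$.

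\begin{prop}\label{kplus}
Every solution with $\f$ admissible and $\lambda\ne0$ has $k_+\ge2$.
\end{prop}

This answers in the negative the questions on the signatures $(1,2)$ and $(1,1)$ raised in \cite[Sect.~6]{MRV}. The two theorems are as follows. The Lie algebras in them are described in Section \ref{sec:alg}, and the lattice $\Gamma$ is arbitrary.

\begin{thm}[{\cite[Thm.~1.2]{MRV}}]\label{main1}
Suppose that $\dim(\n')=1$.
\begin{itemize}
\item[$(i)$] For $\n\cong\mathfrak h_3\oplus\R^4$, no solution has $\lambda=0$.
\item[$(ii)$] For $\n\cong\mathfrak h_5\oplus\R^2$, some solution has $\lambda=0$, signature $(1,0)$ and $P$ non-trivial.
\item[$(iii)$] For $\n\cong\mathfrak h_7$, some solution has $\lambda=0$, signature $(1,0)$ and $F_\theta\neq0$. If a solution has $\lambda=0$, and $k_+=1$ or $k_-=0$, then $P$ is trivial. Some solution has $\lambda=0$, signature $(2,1)$ and $P$ non-trivial.
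\item[$(iv)$] No solution has $\lambda\ne0$ and $k_+=1$. For each of the three Lie algebras, some solution has $\lambda\neq0$, signature $(2,0)$ and $P$ non-trivial.
\end{itemize}
\end{thm}

As in the proofs of \cite{MRV}, triviality of $P$ is understood modulo torsion: it means that $F_\theta$ is exact. Remark \ref{torsion} explains why the statement has to be read in this way.

\begin{thm}[{\cite[Thm.~1.3]{MRV}}]\label{main2}
Suppose that $\dim(\n')\ge2$.
\begin{itemize}
\item[$(i)$] If $\n$ carries a coclosed $\G_2$-structure, some solution has $\lambda=0$ and $k_+=1$.
\item[$(ii)$] For $\dim(\n')=2$, no solution has $\lambda\ne0$ and $k\le2$. For $\n\cong\n_{5,2}\oplus\R^2$, solutions with $\lambda\ne0$ exist for all $k\ge3$.
\item[$(iii)$] For $\dim(\n')=3$, consider solutions with $\lambda\neq0$ and $\f$ calibrating $\n'$. None has $k=1$, and one with $k=2$ exists precisely when $\n\cong\n_{6,3}\oplus\R$.
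\end{itemize}
\end{thm}

We outline the proofs and their sources. By an identity of Bryant \cite{Bry}, the square $F\w F$ of an abelian instanton lies on the boundary of a round cone in $\Lambda^4\n^*$. For $\lambda\ne0$, the form $dH_\f$ lies in the interior of this cone. The triangle inequality then gives Proposition \ref{kplus}, and its equality case gives the rigidity in Theorem \ref{main1}-$(iii)$. The closest earlier argument is the Cauchy--Schwarz estimate for trace-free Hermitian matrices in \cite[Sect.~4]{MRV}. It is used there for $\dim(\n')=1$, after the system has been split into $\mathrm{SU}(3)$-types and decoupled. Working with 4-forms makes that reduction unnecessary and covers $\dim(\n')\geq2$ as well.

For the obstructions in Theorem \ref{main2}, only the signature $(2,0)$ is then left. We show that the mixed components of the curvature span a space of dimension exactly three. This replaces the separate case analyses of \cite[Sects.~5.2, 5.3]{MRV}. For existence, a general position argument replaces the eleven cases of Theorem \ref{main2}-$(i)$, and the bundles come from Malcev's classical theorem on lattices.

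The descriptions of coclosed structures and of $dH_\f$ in Lemmas \ref{coclosed}, \ref{dH1} and \ref{dH2} are due to \cite{DMR,MRV}, and we include their proofs. The explicit examples are those of \cite{MRV} or small variations of them.

\smallskip
Section \ref{sec:pre} contains the inequality, and Section \ref{sec:sys} reduces \eqref{system} to the Lie algebra. Sections \ref{sec:one} and \ref{sec:two} prove Theorems \ref{main1} and \ref{main2}, each with its half of Proposition \ref{kplus}. Appendix \ref{app} deals with lattices and bundles.

\section{Preliminaries}\label{sec:pre}

\subsection{Linear algebra of $\G_2$-structures}
We use the following standard facts, see \cite[Sect.~2]{Bry}. A $\G_2$-structure on a 7-dimensional vector space has orthonormal bases $e_1,\dots,e_7$, called \emph{adapted}, in which
\begin{equation}\label{standard}
\f=\sum_i\omega_i\w z^i+z^{123},\qquad \psi=e^{1234}+\sum_i\omega_i\w z^{jl}.
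\end{equation}
Here $(z^1,z^2,z^3)\coloneqq(e^5,e^6,e^7)$, the triple $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, and
\[
\omega_1\coloneqq e^{13}-e^{24},\qquad\omega_2\coloneqq-e^{14}-e^{23},\qquad\omega_3\coloneqq e^{12}+e^{34}
\]
span the self-dual forms on $\rr\coloneqq\langle e_1,\dots,e_4\rangle$. Any orthonormal pair can serve as $(e_6,e_7)$.

We call a 2-form $F$ an \emph{instanton} if $F\w\psi=0$. Equivalently, $F\w\f=-*F$, or $F$ is orthogonal to all the forms $x\lrcorner\,\f$. Instantons satisfy
\begin{equation}\label{bryant}
|F\w F|=|F|^2=-\langle F\w F,\psi\rangle .
\end{equation}
The second equality follows from $F\w\f=-*F$. For the first one \cite[Sect.~2.7]{Bry}, recall that the instantons form the Lie algebra $\mathfrak g_2$. Thus $F$ is conjugate to $ae^{12}+be^{34}+ce^{56}$ with $a+b+c=0$, and
\[
|F\w F|^2=4(a^2b^2+b^2c^2+c^2a^2)=4(ab+bc+ca)^2=(a^2+b^2+c^2)^2.
\]

\subsection{The inequality}
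For a 4-form $\Theta$ define
\[
\delta(\Theta)\coloneqq|\Theta|+\langle\Theta,\psi\rangle.
\]
The function $\delta$ is positively homogeneous. By the triangle inequality $\delta(\sum\Theta_r)\le\sum\delta(\Theta_r)$, with equality only if all the $\Theta_r$ lie on one ray from the origin. By \eqref{bryant}, $\delta(F\w F)=0$ for every instanton $F$.

\begin{lemma}\label{triangle}
Let $\Theta=\sum_{r=1}^k\eps_rF^r\w F^r$, where the $F^r$ are instantons, $k_+$ of the $\eps_r$ are positive, and the other $k_-$ are negative.
\begin{itemize}
\item[$(a)$] If $k_+\le1$, then $\delta(\Theta)\ge0$.
\item[$(b)$] Suppose that $k_+\le1$ or $k_-=0$. If $\Theta\ne0$ and $\delta(\Theta)=0$, then each $F^r\w F^r$ is a multiple of $\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k_+\le1$, the right-hand side of
\[
\Theta+\sum_{\eps_r<0}|\eps_r|\,F^r\w F^r=\sum_{\eps_r>0}\eps_r\,F^r\w F^r
\]
has at most one term, so $\delta$ vanishes on it. Subadditivity on the left gives $0\le\delta(\Theta)$, and in case of equality all terms lie on one ray. If $k_-=0$, subadditivity on the right gives $\delta(\Theta)\le0$, with the same equality case.
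\end{proof}

\subsection{2-step nilpotent Lie algebras}\label{sec:alg}
Put $m\coloneqq\dim(\n')$. Call a basis of $\n$ \emph{compatible} if its last $m$ vectors span $\n'$. Then $e^1,\dots,e^{7-m}$ are closed, and $de^{8-m},\dots,de^7$ are linearly independent elements of $\Lambda^2\langle e^1,\dots,e^{7-m}\rangle$.

If $m=1$, then $\n$ is $\mathfrak h_3\oplus\R^4$, $\mathfrak h_5\oplus\R^2$ or $\mathfrak h_7$, according as $de^7$ has rank 2, 4 or 6. If $d\n^*\subseteq\Lambda^2W$ for a 3-dimensional space $W$ of closed 1-forms, then $\n$ is $\n_{5,2}\oplus\R^2$ when $m=2$, and $\n_{6,3}\oplus\R$ when $m=3$. These may be taken as definitions. No classification is needed.

An admissible $\f$ has a basis that is both adapted and compatible. For $m\le2$ this follows from the freedom in the choice of $(e_6,e_7)$. For $m=3$, take $e_6,e_7\in\n'$. Some unit vector $x\in\n'$ has $1=\f(x,e_6,e_7)=e^5(x)$, so $x=e_5$. We always work in such a basis.

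\section{The $\G_2$-system on the Lie algebra}\label{sec:sys}

\begin{lemma}\label{coclosed}
An admissible $\f$ satisfies $d\psi=4\tau_1\w\psi$ if and only if $d\psi=0$. In this case $\tau_1=0$.
\end{lemma}

\begin{proof}
The differential lowers by one the degree in the variables $e^{8-m},\dots,e^7$, and $\psi$ has degree at most $\min(m,2)$ in them. Hence no monomial of $d\psi$ is divisible by $e^{67}=z^{23}$. Write $\tau_1=\tau+\sum t_iz^i$ with $\tau\in\rr^*$. The part of $\tau_1\w\psi$ divisible by $z^{23}$ is
\[
\tau\w\omega_1\w z^{23}+\Big(\sum_i t_i\omega_i\Big)\w z^{123}.
\]
So $d\psi=4\tau_1\w\psi$ forces $\tau_1=0$ and $d\psi=0$. Conversely, any coclosed $\G_2$-structure has $\tau_1=0$ \cite[Prop.~1]{Bry}.
\end{proof}

Expand $F_\theta$ in an orthogonal basis of $\mathfrak t$. A solution with admissible $\f$ then yields a coclosed $\G_2$-structure $\f$ on $\n$, closed instantons $F^1,\dots,F^k\in\Lambda^2\n^*$, and non-zero numbers $\eps_r$ such that
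\begin{equation}\label{bianchi}
dH_\f=\sum_{r=1}^k\eps_r\,F^r\w F^r,\qquad\text{where }H_\f=2\lambda\f-*d\f.
\end{equation}
The signs of the $\eps_r$ give the signature.

Conversely, such data define a solution on $M$ whenever the $F^r$ are rational for the rational structure of $\n$ determined by $\Gamma$ (Lemma \ref{bundle}). For the five Lie algebras named in Section \ref{sec:alg}, it suffices that the $F^r$ and the structure constants be rational in some common basis (Lemma \ref{unique}). This will be evident in all the explicit examples. Finally, Nomizu's isomorphism $H^*(\n)\cong H^*(M,\R)$ \cite{Nom} shows that $F_\theta$ is exact if and only if every $F^r$ lies in $d\n^*$.

\section{The case $\dim(\n')=1$}\label{sec:one}

Let $\vv\coloneqq\langle e_1,\dots,e_6\rangle$, $\omega\coloneqq e^{12}+e^{34}+e^{56}$ and $\alpha\coloneqq de^7\in\Lambda^2\vv^*$. Then \eqref{standard} becomes
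\[
\f=\omega\w e^7+\Omega_+,\qquad\psi=\tfrac12\,\omega\w\omega+\Omega_-\w e^7,
\]
with $\Omega_\pm\in\Lambda^3\vv^*$ and $\omega\w\Omega_\pm=0$. Let $\alpha_0$ be the component of $\alpha$ orthogonal to $\omega$, so that $\alpha_0\w\omega\w\omega=0$.

\begin{lemma}\label{dH1}
We have $\alpha=2\lambda\omega+\alpha_0$. The structure $\f$ is coclosed if and only if $\alpha_0$ is an instanton, and then
\[
dH_\f=\alpha_0\w\alpha_0-4\lambda^2\,\omega\w\omega.
\]
\end{lemma}

\begin{proof}
Forms on $\vv$ are closed, so $d\f=\omega\w\alpha$ and $d\psi=-\Omega_-\w\alpha_0$. The first formula gives $12\lambda=2\langle\alpha,\omega\rangle$, that is, $\alpha=2\lambda\omega+\alpha_0$. The second gives $\alpha_0\w\psi=-d\psi\w e^7$, which proves the equivalence. If $\alpha_0\w\f=-*\alpha_0$, then $*(\alpha_0\w\omega)=-\alpha_0\w e^7$. Hence $*d\f=(4\lambda\omega-\alpha_0)\w e^7$ and $H_\f=2\lambda\Omega_++(\alpha_0-2\lambda\omega)\w e^7$. It remains to differentiate.
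\end{proof}

\begin{proof}[Proof of Proposition \ref{kplus} for $m=1$]
Since $|\omega\w\omega|=2\sqrt3$ and $\langle\omega\w\omega,\psi\rangle=6$, we have for $\lambda\ne0$
\[
\delta(dH_\f)\le\delta(\alpha_0\w\alpha_0)+4\lambda^2\,\delta(-\omega\w\omega)=4\lambda^2(2\sqrt3-6)<0.
\]
Lemma \ref{triangle}-$(a)$ gives $k_+\geq2$.
\end{proof}

The examples use the instantons
\[
\rho\coloneqq e^{12}-e^{34},\qquad\sigma\coloneqq e^{12}+e^{34}-2e^{56},
\]
which satisfy $\sigma\w\sigma+3\rho\w\rho=-2\,\omega\w\omega$.

\subsection{Proof of Theorem \ref{main1}-(i)}
If $\lambda=0$, then $\alpha$ is a non-zero instanton. By \eqref{bryant}, $\alpha\w\alpha\ne0$, so $\alpha$ does not have rank 2.\qed

\subsection{Proof of Theorem \ref{main1}-(ii)}
Take $\alpha=\rho$ and the instanton $F^1=e^{13}+e^{24}$. Then $\lambda=0$, $dH_\f=-2e^{1234}=F^1\w F^1$, and $F^1\notin\R\alpha=d\n^*$.\qed

\subsection{Proof of Theorem \ref{main1}-(iii)}
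For $\alpha=\sigma$ we have $\lambda=0$ and
\[
dH_\f=\sigma\w\sigma=\sigma\w\sigma+\rho\w\rho-\rho\w\rho.
\]
As $\rho\notin\R\alpha$, this gives both examples.

Now consider any solution on $\mathfrak h_7$ with $\lambda=0$, and with $k_+=1$ or $k_-=0$. Then $\alpha$ is an instanton of rank 6 and $dH_\f=\alpha\w\alpha$. By Lemma \ref{triangle}-$(b)$, each $F=F^r$ satisfies $F\w F=c\,\alpha\w\alpha$ for some $c$. If $c=0$, then $F=0$ by \eqref{bryant}. If $c\ne0$, the kernel of $F$ lies in the kernel $\R e_7$ of $\alpha\w\alpha$, and it is non-zero because the dimension is odd. So $F$ is a non-degenerate form on $\vv$. Under $\Lambda^4\vv^*\cong\Lambda^2\vv$, the square of such a form is a non-zero multiple of its inverse bivector, as one sees in a symplectic basis. Thus $F\in\R\alpha$ in either case, and $F_\theta$ is exact.\qed

\begin{rmk}\label{torsion}
Exactness of $F_\theta$ means that the Chern classes of $P$ are torsion. If $H^2(M,\Z)$ is torsion-free, $P$ is therefore a product. Otherwise no stronger conclusion is possible, since $P$ can be twisted by any flat bundle without changing \eqref{system}.
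\end{rmk}

\subsection{Proof of Theorem \ref{main1}-(iv)}
The first assertion is contained in Proposition \ref{kplus}. For the second, take $\alpha=\omega+t\sigma$, which has rank 2, 4, 6 for $t=-1,\frac12,0$ respectively. Then $\lambda=\frac12$, $\rho\notin\R\alpha$, and
\[
dH_\f=t^2\,\sigma\w\sigma-\omega\w\omega=\left(t^2+\tfrac12\right)\sigma\w\sigma+\tfrac32\,\rho\w\rho.
\]
So $F^1=\sigma$ and $F^2=\rho$ give the required solutions.\qed

\section{The case $\dim(\n')=2$ or $3$}\label{sec:two}

Let $\f$ be admissible, and set
\[
\alpha_i\coloneqq dz^i,\qquad a_{ij}\coloneqq\langle\omega_i,\alpha_j\rangle,\qquad s\coloneqq\sum_i|\alpha_i|^2>0.
\]
The $\alpha_i$ span a space of dimension $m\ge2$, and $\alpha_1=0$ if $m=2$.

\begin{lemma}\label{dH2}
The structure $\f$ is coclosed if and only if all the $\alpha_i$ lie in $\Lambda^2\rr^*$ and the matrix $(a_{ij})$ is symmetric. In this case $6\lambda=a_{11}+a_{22}+a_{33}$ and
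\begin{equation}\label{eq:dH2}
dH_\f=(12\lambda^2-s)\,e^{1234}-4\lambda\sum_i\alpha_i\w z^{jl}.
\end{equation}
\end{lemma}

\begin{proof}
For $m=3$ the $\alpha_i$ always lie in $\Lambda^2\rr^*$. For $m=2$, the forms $\alpha_2,\alpha_3$ may contain further terms $\beta_2\w z^1$, $\beta_3\w z^1$ with $\beta_2,\beta_3\in\rr^*$. The part of $d\psi$ quadratic in the $z^i$ is then $\omega_1\w(\beta_2\w z^{13}-\beta_3\w z^{12})$, so $d\psi=0$ forces $\beta_2=\beta_3=0$.

Once the $\alpha_i$ lie in $\Lambda^2\rr^*$, differentiating \eqref{standard} gives
\[
d\psi=\sum_i(a_{jl}-a_{lj})\,e^{1234}\w z^i,\qquad d\f=\sum_i a_{ii}\,e^{1234}+\sum_i\alpha_i\w z^{jl}.
\]
This proves the equivalence, and shows that $12\lambda=\langle d\f,\psi\rangle=2\sum a_{ii}$. Thus, for coclosed $\f$,
\[
H_\f=\sum_i(2\lambda\omega_i-*_\rr\alpha_i)\w z^i-4\lambda z^{123},
\]
whose differential is \eqref{eq:dH2}.
\end{proof}

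\begin{proof}[Proof of Proposition \ref{kplus} for $m\geq2$]
From \eqref{eq:dH2} we read off
\[
\langle dH_\f,\psi\rangle=-(s+12\lambda^2),\qquad |dH_\f|^2=(s-12\lambda^2)^2+16\lambda^2s=(s+12\lambda^2)^2-32\lambda^2s.
\]
Hence $\delta(dH_\f)<0$ when $\lambda\ne0$, and Lemma \ref{triangle}-$(a)$ gives $k_+\ge2$.
\end{proof}

The next result contains all the non-existence statements of Theorem \ref{main2}. The quaternionic relation in Step 2 and the estimate in Step 3 also occur in the treatment of an indefinite subcase in \cite[Sect.~5.2]{MRV}.

\begin{prop}\label{ranktwo}
If $m\ge2$ and a solution has $\f$ admissible, $\lambda\ne0$ and $k\le2$, then its signature is $(2,0)$ and $\n\cong\n_{6,3}\oplus\R$.
\end{prop}

\begin{proof}
The signature is $(2,0)$ by Proposition \ref{kplus}, so we may assume that $\eps_1=\eps_2=1$. If $\sum c_iz^{jl}$ is the part of a closed 2-form quadratic in the $z^i$, then $c_j\alpha_l=c_l\alpha_j$ for all $j,l$. Since the $\alpha_i$ are not collinear, the $c_i$ vanish. Therefore
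\[
F^1=A+\sum_iv_i\w z^i,\qquad F^2=B+\sum_iw_i\w z^i,
\]
with $A,B\in\Lambda^2\rr^*$ and $v_i,w_i\in\rr^*$. The instanton equation gives $A\w\omega_i=B\w\omega_i=0$, so $A$ and $B$ are anti-self-dual. Closedness of $F^1$ and $F^2$, and the parts of \eqref{bianchi} of degree $2,1,0$ in the $z^i$, give
\begin{gather}
\textstyle\sum_iv_i\w\alpha_i=0=\sum_iw_i\w\alpha_i,\label{closed}\\
v_j\w v_l+w_j\w w_l=2\lambda\alpha_i,\label{deg2}\\
A\w v_i+B\w w_i=0,\label{deg1}\\
|A|^2+|B|^2=s-12\lambda^2.\label{deg0}
\end{gather}
View the triples $v$ and $w$ as linear maps $\R^3\to\rr^*$, and let $W\coloneqq\im v+\im w$. By \eqref{deg2} the $\alpha_i$ lie in $\Lambda^2W$, so $\dim W\ge3$.

\smallskip\noindent
\emph{Step 1: $\dim W=3$.} Put $p\coloneqq\sqrt3\,v+w$ and $q\coloneqq\sqrt3\,v-w$. Expanding, and using \eqref{deg2} and \eqref{closed}, we find
\[
p_1\w p_2\w p_3+q_1\w q_2\w q_3=2\sqrt3\sum_iv_i\w(v_j\w v_l+w_j\w w_l)=0.
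\]
So either $p$ and $q$ have the same 3-dimensional image, or both have rank at most 2.

Suppose that $W=\im p+\im q$ has dimension 4. Then the second alternative holds, and the sum is direct. Exchanging $v$ and $w$, we see that $\sqrt3\,w+v=(2p-q)/\sqrt3$ also has rank at most 2. A vector $x\neq0$ in its kernel satisfies $2p(x)=q(x)$, whence $p(x)=q(x)=0$. Thus $v$ and $w$ both factor through the plane $\R^3/\R x$. The second exterior power of a plane is a line, so the $\alpha_i$ are collinear by \eqref{deg2}, a contradiction.

\smallskip\noindent
\emph{Step 2: $A=B=0$.} Suppose, say, that $B\ne0$. As endomorphisms of $\rr^*$, the anti-self-dual forms and the identity span a copy of the quaternions. The Hodge dual of \eqref{deg1} is $Av_i+Bw_i=0$, so $w=hv$ for the quaternion $h\coloneqq-B^{-1}A$. If $h$ is real, then $W=\im v$, while \eqref{closed} and \eqref{deg2} give $(1+h^2)\,v_1\w v_2\w v_3=0$. Hence $\dim W\le2$. If $h$ is not real, then $W=\im v+h\im v$ is a vector space over $\R+\R h\cong\C$, so $\dim W$ is even. Both cases contradict Step 1.

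\smallskip\noindent
\emph{Step 3: $m=3$.} By Step 1, $\alpha_i\w\alpha_i=0$. So the self-dual and anti-self-dual parts of $\alpha_i$ have equal norms, and $|\alpha_i|^2=2|\alpha_i^+|^2\ge a_{ii}^2$. If $m=2$, then $a_{11}=0$, and \eqref{deg0} together with Step 2 yields
\[
12\lambda^2=s\ge a_{22}^2+a_{33}^2\ge\tfrac12(a_{22}+a_{33})^2=18\lambda^2,
\]
which is false. Hence $m=3$ and $d\n^*=\Lambda^2W$, that is, $\n\cong\n_{6,3}\oplus\R$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}-(i)}
Coclosed structures with $\lambda=0$ on these Lie algebras were found in \cite{DMR}. The following construction treats all of them at once. Rationality refers to $\Gamma$, as in Appendix \ref{app}.

The center of $\n$ has dimension at least 3. This is clear for $m=3$, and follows from Lemma \ref{dH2} for $m=2$. Since $\n'$ and the center are rational, $\n'$ lies in a rational 3-dimensional central subspace. Let $U\subset\n^*$ be its annihilator. Then $U$ is a rational 4-dimensional space of closed forms, and $D\coloneqq d\n^*$ is an $m$-dimensional subspace of $\Lambda^2U$.

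Orient $U$. The wedge product on $\Lambda^2U$ has signature $(3,3)$, and each negative definite 3-plane is the space of anti-self-dual forms of some inner product on $U$ \cite[Sect.~1.1]{DK}. Among all 3-planes, the negative definite ones form a non-empty open set, those meeting $D$ trivially form a dense open set, and the rational ones are dense. So we can choose an inner product for which $\Lambda^2_-U$ is rational and $D\cap\Lambda^2_-U=0$.

Now $D$ projects injectively to $\Lambda^2_+U$. Since $\mathrm{SO}(4)$ acts transitively on the planes of $\Lambda^2_+U$, there is an oriented orthonormal basis $e^1,\dots,e^4$ of $U$ for which the image of $D$ contains $\omega_2$ and $\omega_3$. Let $\alpha_1,\alpha_2,\alpha_3\in D$ be the forms whose self-dual parts are
\[
(0,\ \omega_2,\ -\omega_3)\quad\text{if }m=2,\qquad(\omega_1,\ \omega_2,\ -2\omega_3)\quad\text{if }m=3.
\]
They span $D$, so we can complete $e^1,\dots,e^4$ to a basis of $\n^*$ by forms $z^i$ with $dz^i=\alpha_i$. Define $\f$ by \eqref{standard}. The matrix $(a_{ij})$ is diagonal and trace-free. By Lemma \ref{dH2}, $\f$ is coclosed, $\lambda=0$ and $dH_\f=-s\,e^{1234}$. Any non-zero rational $F\in\Lambda^2_-U$ is a closed instanton, and
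\[
dH_\f=\frac{s}{|F|^2}\,F\w F.
\]
This is a solution of signature $(1,0)$. Its bundle is moreover non-trivial, as $F\notin D$.\qed

\subsection{Proof of Theorem \ref{main2}-(ii)}
Non-existence follows from Proposition \ref{ranktwo}. Present $\n_{5,2}\oplus\R^2$ by $(\alpha_1,\alpha_2,\alpha_3)=(0,-3e^{14},3e^{12})$. Then $(a_{ij})=\mathrm{diag}(0,3,3)$, so $\f$ is coclosed and $\lambda=1$. The forms
\[
F^1=e^{16}-e^{25},\qquad F^2=e^{17}-e^{45},\qquad F^3=e^{12}-e^{34}
\]
are closed instantons, and \eqref{eq:dH2} gives
\[
dH_\f=-12e^{1256}-12e^{1457}-6e^{1234}=6\,F^1\w F^1+6\,F^2\w F^2+3\,F^3\w F^3.
\]
For $k>3$, put $F^r=0$ for $r>3$.\qed

\subsection{Proof of Theorem \ref{main2}-(iii)}
By Proposition \ref{ranktwo}, it only remains to give a solution with $k=2$ on $\n_{6,3}\oplus\R$. Take $(\alpha_1,\alpha_2,\alpha_3)=(-e^{24},-e^{14},e^{12})$. Then $\f$ calibrates $\n'$ and $(a_{ij})$ is the identity, so $\f$ is coclosed and $\lambda=\frac12$. The instantons
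\[
F^1=2e^{15}+e^{26}+e^{47},\qquad F^2=e^{26}-e^{47}
\]
are closed, because $de^{15}=-de^{26}=-de^{47}=e^{124}$. By \eqref{eq:dH2},
\[
dH_\f=2e^{2467}-2e^{1457}-2e^{1256}=\tfrac12\,F^1\w F^1+\tfrac32\,F^2\w F^2,
\]
as required.\qed

\appendix

\section{Lattices and torus bundles}\label{app}

The material here is classical. We use Malcev's theorem in the following form \cite[Thm.~2.12]{Rag}. If $\Gamma$ is a lattice in a simply connected nilpotent Lie group with Lie algebra $\n$, then $\n_\Q\coloneqq\mathrm{span}_\Q(\log\Gamma)$ is a rational form of $\n$. Conversely, the exponentials of finitely many elements of a rational form generate a subgroup of a lattice, hence a discrete group.

\begin{lemma}\label{bundle}
Let $F\in\Lambda^2\n^*$ be closed and take rational values on $\n_\Q$. Then a non-zero multiple of $F$ is the curvature of a connection on a principal circle bundle over $M$.
\end{lemma}

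\begin{proof}
Let $\tilde\n\coloneqq\n\oplus\R\xi$ be the central extension with bracket $[x,y]-F(x,y)\xi$, and let $\tilde N$ be its simply connected group. It is nilpotent, and $\n_\Q\oplus\Q\xi$ is a rational form of $\tilde\n$. As $M$ is compact, $\Gamma$ is generated by the exponentials of finitely many $x_a\in\n_\Q$. The exponentials in $\tilde N$ of the $x_a$ and of $\xi$ generate a discrete group $\tilde\Gamma$. It projects onto $\Gamma$ with kernel $\exp(c\Z\xi)$ for some $c>0$. So $\tilde\Gamma\backslash\tilde N\to M$ is a principal $\R/c\Z$-bundle. The left-invariant 1-form dual to $\xi$ is a connection on it with differential $F$.
\end{proof}

Given rational closed forms $F^1,\dots,F^k$, we take for $P$ the fibre product of the corresponding circle bundles. The multiples are absorbed into the $\eps_r$ without changing their signs.

\begin{lemma}\label{unique}
Each of the five Lie algebras named in Section \ref{sec:alg} has a single rational form up to isomorphism. Hence any rational presentation of it is realized by a basis of $\n_\Q$, for every $\Gamma$.
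\end{lemma}

\begin{proof}
For $m=1$, this is the classification of alternating forms over $\Q$ by their rank. In the other two cases, $W$ is the annihilator of the center, so it is rational. The rational form is determined by the rational subspace $d\n^*\subseteq\Lambda^2W$, and $\mathrm{GL}(3,\Q)$ acts transitively on the subspaces of $\Lambda^2\Q^3$ of a given dimension.
\end{proof}

\end{document}
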